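\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cBurn}{\mathcal{B}\mathit{urn}}

\begin{document}
\title[Burnside classes and cobordism]{Burnside classes of orbifolds and birational cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

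\begin{abstract}
We prove the birational invariance of the Kresch-Tschinkel class of a projective orbifold by double counting on a birational cobordism, without weak factorization.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Loci with nontrivial stabilizer, and the characters in their normal bundles, are a basic source of invariants in equivariant birational geometry.
Kontsevich, Pestun, and Tschinkel assembled these data into symbols for actions of finite abelian groups \cite{KPT}.
Kresch and Tschinkel treated arbitrary finite groups \cite{BnG} and orbifolds \cite{Bbar}, \cite{KT}; see \cite{survey} for a recent survey.
The finest of the orbifold invariants is the class
\[
[\cX]=\sum_{\cK\subset \cX}(\cK,\beta_{\cK}(\cX))\in \cBurn_n
\]
of a divisorial projective orbifold of dimension $n$.
The main theorem about it \cite[Thm.\ 8.1]{KT} says that it depends only on the birational equivalence class of $\cX$.

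The earlier proofs that we know, of this theorem and of its predecessors, follow one pattern.
Weak factorization reduces the problem to a blow-up with smooth center, the new stabilizer loci in the exceptional divisor are listed, and their contributions are matched by a combinatorial induction.
In \cite{KT}, the first step rests on the functorial weak factorization of Abramovich and Temkin \cite{AT}, which builds on \cite{AKMW}.
That theorem starts from a birational cobordism and goes on to require variation of GIT quotients, torification, factorization of toroidal maps, and the patching of canonical resolutions.

In this paper, we show that one can stop at the cobordism.
Write $\cX=[P/T]$, with $T$ a torus, and let $\cX'=[P'/T]$ be a smooth blow-up of $\cX$ along an arbitrary ideal.
A cobordism is a smooth variety $W$ with an additional $\G_m$-action, whose orbits with no limit at $0$ are parametrized by $P$, and those with no limit at $\infty$, by $P'$.
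We attach an element $e(Y)\in \cBurn_n$ to every invariant subvariety $Y\subset W$ and prove a conservation law: for $Z$ fixed by $\G_m$, the sum of $e(Y)$ over the $Y$ flowing out of $Z$ equals the sum over the $Y$ flowing into $Z$, and both equal $e(Z)$.
Counting in two ways, we get
\[
[\cX]+\sum_{Z\ \text{fixed}}e(Z)\;=\sum_{Y\ \text{not fixed}}e(Y)\;=\;[\cX']+\sum_{Z\ \text{fixed}}e(Z).
\]
No chain of models between $\cX$ and $\cX'$ is constructed, and blow-ups with smooth center need no separate treatment.

The steps are:
\begin{itemize}
\item Translation of symbols into the language of torus actions, in Sections~\ref{sec.torus} and~\ref{sec.symbols};
\item Symbols of arbitrary rational cones, in Section~\ref{sec.cones};
\item The conservation law, in Section~\ref{sec.cobordism};
\item Birational invariance, in the generality of \cite{KT}, in Section~\ref{sec.invariance}.
\end{itemize}
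Apart from basic facts about coarse moduli spaces, we quote only equivariant resolution of singularities, Chow's lemma, and the existence of unimodular refinements of fans.
From \cite{KT} we use only definitions.

Several ideas are borrowed.
Birational cobordisms are due to W{\l}odarczyk \cite{Wcob}, following Morelli \cite{morelli}; for their description by extended Rees algebras, see \cite{Wtorus}.
Lemma~\ref{lem.source} is a generic form of the theorem of Bia{\l}ynicki-Birula \cite{BB}.
The interpretation of symbols as cones is from \cite{KPT}, where the analogue of Proposition~\ref{prop.cones} for cones of full dimension is deduced from toric weak factorization.
We use instead the determinant reduction of Ash and Rudolph \cite{AR}.
The resulting Lemma~\ref{lem.extend}, which we prove in full, is a form of Bykovski\u{\i}'s presentation of the Steinberg module \cite{byk}, originally also obtained from that reduction; see \cite{CP} for a topological proof and \cite{xu} for the case of determinant one.

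\section{Torus actions}
\label{sec.torus}

The base field $k$ has characteristic zero and contains all roots of unity.
Tori are split, and characters are written additively.

Let $G$ be a torus.
By a \emph{$G$-variety} we mean an integral separated $k$-scheme of finite type with $G$-action, covered by invariant affine open subsets, called \emph{charts}.
\emph{Subvarieties are always closed, integral, and invariant.}
A \emph{semi-invariant} of weight $a\in G^\vee$ is a nonzero function satisfying $f(gy)=a(g)f(y)$.
The generic stabilizer $G_Y$ of a $G$-variety $Y$ is the kernel of the action, so
\begin{equation}
\label{eqn.weights}
(G/G_Y)^\vee=\{\text{weights of semi-invariants in $k(Y)$}\}.
\end{equation}
An equivariant morphism is called \emph{projective} if it is proper and admits a linearized relatively ample line bundle.
We use resolution of singularities in the following form \cite[Thm.\ 3.36]{kollar}: every $G$-variety can be made smooth by a sequence of blow-ups whose centers are invariant and lie over the singular locus.

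Let $Z$ be a subvariety of a $G$-variety $W$, with $W$ smooth at the generic point of $Z$.
On a chart meeting $Z$, the ideal of $Z$ is generated by semi-invariants.
Among these we choose a regular system of parameters $x_1,\dots,x_c$ of $\cO_{W,Z}$, and call them \emph{coordinates along $Z$}.
Their weights $a_1,\dots,a_c$ restrict to the characters of $G_Z$ on the generic normal space; this sequence of characters, defined up to order, is denoted by $\beta_Z(W)$.
For $I\subseteq\{1,\dots,c\}$, let
\[ Z_I\supseteq Z \]
be the subvariety defined at the generic point of $Z$ by the vanishing of the $x_j$ with $j\notin I$.
These $x_j$ are coordinates along $Z_I$.

\begin{lemm}
\label{lem.coordinates}
With this notation:
\begin{itemize}
\item[$\mathrm{(i)}$] The weight of a regular semi-invariant $f$ on the chart agrees on $G_Z$ with $\sum \mu_ia_i$ for some integers $\mu_i\ge 0$, not all zero if $f$ vanishes on $Z$.
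In particular, if $G_W$ is trivial, then $\beta_Z(W)$ generates $G_Z^\vee$.
\item[$\mathrm{(ii)}$] For a closed subgroup $S\subseteq G_Z$, the only component of the fixed locus $W^S$ that contains $Z$ is $Z_I$, where $I=\{i\mid a_i|_S=0\}$.
\item[$\mathrm{(iii)}$] We have $0\notin\beta_Z(W)$ if and only if $Z$ is a component of $W^{G_Z}$.
There are only finitely many such $Z$.
\end{itemize}
\end{lemm}

\begin{proof}
The initial form of $f$ in $\mathrm{gr}\,\cO_{W,Z}=k(Z)[x_1,\dots,x_c]$ has the same weight as $f$, hence so does each of its terms.
With \eqref{eqn.weights}, this gives (i).
In (ii), the $x_j$ with $j\notin I$ vanish on $W^S$, while $S$ acts trivially on $Z_I$ by (i), applied to $Z\subseteq Z_I$.
The case $S=G_Z$ gives the equivalence in (iii).
For finiteness, note that a chart embeds in a representation of $G$, so only finitely many subgroups occur as stabilizers.
\end{proof}

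\section{Orbifolds and symbols}
\label{sec.symbols}

We recall the definitions of \cite{KT}.
Stacks are Deligne-Mumford, separated, and of finite type over $k$.
An \emph{orbifold} is a smooth irreducible stack whose generic stabilizer is trivial.
A smooth stack is \emph{projective} if its coarse moduli space is, and \emph{divisorial} if it has a representable morphism to $BT$ for some torus $T$.
Two smooth stacks are \emph{birationally equivalent} if a third stack maps to both by representable proper birational morphisms.
A smooth irreducible stack is \emph{linearizable} if it is birationally equivalent to a divisorial one.

The group $\cBurn_n$ \cite[Defn.\ 7.1]{KT} has a generator $(\cK,\alpha)$ for every projective linearizable stack $\cK$ and sequence $\alpha$ of $n-\dim(\cK)$ nonzero characters that generate the character group of its generic stabilizer.
The relations are of four kinds.
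Relation \textbf{(O)} allows $\alpha$ to be reordered.
Relation \textbf{(I)} identifies pairs that correspond under a birational equivalence.
Relation \textbf{(V)} is $(\cK,(a,-a,\dots))=0$.
To write the blow-up relation \textbf{(B)} in one formula we agree, as in \cite[Sect.\ 10]{KT}, that $(\cK,\alpha)$ means $0$ when $0\in\alpha$.
Then it reads
\begin{equation}
\label{eqn.B}
\begin{split}
(\cK,(a_1,a_2,\dots))={}&(\cK,(a_1,a_2-a_1,\dots))+(\cK,(a_1-a_2,a_2,\dots))\\
&+(\PP(\cO_\cK\oplus L),(a_2,\dots)),
\end{split}
\end{equation}
where $L$ is a line bundle inducing the character $a_1-a_2$, and the characters in the last term are restricted to $\ker(a_1-a_2)$.
Formula \eqref{eqn.B} remains true when some $a_i$ is zero, since then all four terms vanish, by the convention or by \textbf{(V)}.

Let $\cX$ be a divisorial projective orbifold of dimension $n$.
Stratify it by isomorphism type of geometric stabilizer.
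The closures of the components of the strata are the \emph{stabilizer components} $\cK$, and by definition \cite[Defn.\ 7.3]{KT},
\[ [\cX]=\sum_{\cK}(\cK,\beta_\cK(\cX)), \]
where $\beta_\cK(\cX)$ lists the characters of the normal bundle at the generic point of $\cK$.

We fix a representable morphism $\cX\to BT$, and let $P\to \cX$ be the corresponding $T$-torsor, so that
\[ \cX=[P/T]. \]
\'Etale locally over its coarse moduli space $X$, the stack $\cX$ is the quotient of an affine scheme by a finite group $\Gamma$ \cite[Lemma 2.2.3]{AV}.
There, $P$ is the quotient of an affine scheme by a free action of $\Gamma$.
So $P\to X$ is affine, and $P$ is a smooth $T$-variety, with finite stabilizers and trivial $T_P$.

A \emph{$T$-variety over $P$} is a $T$-variety $V$ with an equivariant morphism to $P$, not necessarily dominant.
A \emph{model} of $V$ is a smooth $T$-variety $\overline V$, projective over $P$ and equivariantly birational to $V$ over $P$.

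\begin{lemm}
\label{lem.model}
Every $T$-variety $V$ over $P$ has a model $\overline V$.
The stack $[\overline V/T]$ is divisorial and projective, with generic stabilizer $T_V$.
Another model gives a birationally equivalent stack, compatibly with $T_V$.
\end{lemm}

\begin{proof}
Embed a chart of $V$ in a representation $E$, take its closure in $P\times\PP(E\oplus k)$, and resolve singularities.
This gives a model.
The stack $[\overline V/T]$ is representable over $BT$, and has the form $\Proj \cS$ for a finitely generated graded $\cO_\cX$-algebra $\cS$.
Since $\Proj$ commutes with quotients by finite groups, its coarse moduli space is $\Proj$ of the direct image of $\cS$ on $X$, which is projective.
Finally, two models are dominated by the closure of the graph in their fiber product over $P$.
\end{proof}

By \textbf{(I)}, we may therefore write
\[ (V,\alpha):=([\overline V/T],\alpha)\in\cBurn_n \]
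for any sequence $\alpha$ of $\dim(P)-\dim(V)$ generators of $T_V^\vee$.

Let $P'$ be a model of $P$, possibly $P$ itself, and $\cX'=[P'/T]$.
The stabilizer components of $\cX'$ are the $[V/T]$ such that $V$ is a component of the fixed locus of $T_V$ in $P'$.
By Lemma~\ref{lem.coordinates}(iii) and our convention,
\begin{equation}
\label{eqn.class}
[\cX']=\sum_{V\subseteq P'}(V,\beta_V(P')),
\end{equation}
where the sum is over \emph{all} subvarieties of $P'$.

\section{Cones and subdivisions}
\label{sec.cones}

Let $N$ be a lattice of rank $m$.
Cones in $N\otimes\R$ are rational, polyhedral, and strictly convex, and $C^\circ$ denotes the relative interior of $C$.
A cone is \emph{unimodular} if it is generated by part of a basis of $N$.
Every fan has a refinement by unimodular cones \cite[\S 2.6]{fulton}.
A unimodular cone $\sigma=\langle v_1,\dots,v_j\rangle$ with $j\ge 2$ has a \emph{bisection} into
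\begin{gather*}
\sigma_1=\langle v_1+v_2,v_2,v_3,\dots,v_j\rangle,\qquad
\sigma_2=\langle v_1,v_1+v_2,v_3,\dots,v_j\rangle,\\
\sigma_{12}=\sigma_1\cap\sigma_2=\langle v_1+v_2,v_3,\dots,v_j\rangle.
\end{gather*}

\begin{prop}
\label{prop.cones}
Let $s$ be a function from unimodular cones to an abelian group, such that
\begin{equation}
\label{eqn.bisection}
s(\sigma)=s(\sigma_1)+s(\sigma_2)+s(\sigma_{12})
\end{equation}
for every bisection.
Then, for every cone $C$, the sum
\begin{equation}
\label{eqn.additive}
s(C):=\sum_{\tau\in\Sigma,\ \tau^\circ\subseteq C^\circ}s(\tau)
\end{equation}
is the same for all unimodular fans $\Sigma$ with support $C$.
With $s$ so extended, \eqref{eqn.additive} holds for every fan with support $C$.
\end{prop}

The proof uses two lemmas.
Suppose $m\ge 1$.
Fix an orientation of $N$ and a real linear form $h$ with no zero on $N\setminus\{0\}$, and put $N^+=\{v\in N\mid h(v)>0\}$.
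We use oriented simplicial chains with vertices in $N^+$: tuples are alternating, and are zero when an entry is repeated.
For $\gamma=(v_0,\dots,v_j)$ we have $\partial\gamma=\sum(-1)^i\gamma_i$, where the \emph{facet} $\gamma_i$ omits $v_i$.
With $u*{}$ denoting the insertion of $u$ as first entry,
\begin{equation}
\label{eqn.homotopy}
z=\partial(u*z)+u*\partial z
\end{equation}
for every chain $z$.
A \emph{cocycle} will be an additive function on chains of $m$-tuples that vanishes on linearly dependent $m$-tuples and on boundaries.

\begin{lemm}
\label{lem.extend}
Let $s'$ be a function on $m$-dimensional unimodular cones with $s'(\sigma)=s'(\sigma_1)+s'(\sigma_2)$ for every bisection.
Then there is a cocycle $\varphi$ with
\[ \varphi(b)=\det(b)\,s'(\langle b\rangle) \]
for every basis $b$ of $N$ contained in $N^+$.
\end{lemm}

\begin{proof}
The \emph{size} of an $m$-tuple is the absolute value of its determinant, and the size of an $(m+1)$-tuple $\gamma=(v_0,\dots,v_m)$ is the largest size of a facet.
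Call $\gamma$ \emph{good} if $\varphi(\partial \gamma)=0$.
By \eqref{eqn.homotopy} we have $\partial\gamma=\sum(-1)^i\partial(u*\gamma_i)$, so
\begin{equation}
\label{eqn.good}
\text{$\gamma$ is good if, for some $u\in N^+$, all the $u*\gamma_i$ are good.}
\end{equation}
By induction on $d\ge 1$, we define $\varphi$ on $m$-tuples of size $\le d$ and show that all $\gamma$ of size $\le d$ are good.

For $d=1$ the values of $\varphi$ are prescribed, and tuples of size $0$ are good.
If $\gamma$ has size $1$, then by Cramer's rule the linear relation among the $v_i$ has coefficients in $\{0,\pm1\}$.
Both signs occur, since $h(v_i)>0$.
We use induction on the number $\ell$ of nonzero coefficients.
If $\ell=2$, an entry is repeated.
If $\ell=3$, one entry is the sum of two others, and $\gamma$ is good by the hypothesis on $s'$.
If $\ell\ge 4$, reorder so that $v_0$ and $v_1$ have the same nonzero coefficient, and take $u=v_0+v_1$.
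Then $u*\gamma_0$ and $u*\gamma_1$ have size $1$ and a relation with $\ell-1$ terms.
Every other $u*\gamma_i$ has size $0$, or has size $1$ and the three-term relation $u=v_0+v_1$.
So \eqref{eqn.good} applies.

Let $d\ge 2$, and let $b=(v_1,\dots,v_m)$ have size $d$.
A nonzero coset of the sublattice spanned by $b$ contains a vector
\begin{equation}
\label{eqn.short}
u=t_1v_1+\dots+t_mv_m,\qquad |t_i|\le 1/2,
\end{equation}
and one of $\pm u$ lies in $N^+$.
Choose $u_b\in N^+$ of the form \eqref{eqn.short}, the same for all orderings of $b$.
The terms of $u_b*\partial b$ have size $\le d/2$, so we may define
\[ \varphi(b):=\varphi(u_b*\partial b). \]
This makes $u_b*b$ good.

Now let $\gamma$ have size $d$, ordered so that $b=\gamma_0$ has size $d$.
Write $v_0=\sum_{i\ge 1}r_iv_i$.
Then $\gamma_i$ has size $|r_i|d$, so $|r_i|\le 1$.
For $u$ as in \eqref{eqn.short}, the facets that contain $u$, of the various $u*\gamma_i$, have sizes
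\begin{equation}
\label{eqn.sizes}
|t_i|\,d\qquad\text{and}\qquad |t_ir_j-t_jr_i|\,d\qquad (1\le i,j\le m).
\end{equation}
Suppose first that $b$ is the only facet of size $d$, so that all $|r_i|<1$.
Take $u=u_b$.
The numbers \eqref{eqn.sizes} are less than $d$.
So $u*\gamma_i$ is good, by induction for $i\ge1$ and by construction for $i=0$, and hence $\gamma$ is good.

In general, choose the coset representative \eqref{eqn.short} so that $t_ir_i\ge 0$ whenever $|t_i|=1/2$.
The numbers \eqref{eqn.sizes} are again less than $d$.
Indeed, $|t_ir_j-t_jr_i|\ge 1$ would force $|t_i|=|t_j|=1/2$ and $|r_i|=|r_j|=1$, hence $t_i=r_i/2$ and $t_j=r_j/2$, and then the difference is zero.
Replacing $u$ by $-u$ does not change \eqref{eqn.sizes}, so we may suppose $u\in N^+$.
Now every facet of $u*\gamma_i$, except possibly $\gamma_i$, has size less than $d$.
So $u*\gamma_i$ is good, by the previous case or by induction, and \eqref{eqn.good} applies.
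\end{proof}

The second lemma is a standard argument from scissors congruence; cf.\ \cite[Chap.\ 2]{dupont}.
For a unimodular fan $\Sigma$ whose rays meet $N^+$, put $z_\Sigma=\sum\det(b)\,b$, with one generating basis $b$ for each $m$-dimensional cone.

\begin{lemm}
\label{lem.stokes}
Let $\varphi$ be a cocycle and $C$ an $m$-dimensional cone, with $h>0$ on $C\setminus\{0\}$.
Then $\varphi(z_\Sigma)$ is the same for all unimodular fans $\Sigma$ with support $C$.
\end{lemm}

\begin{proof}
For $m=1$ there is only one fan.
For $m\ge 2$, fix $u\in N^+$.
Interior walls cancel in $\partial z_\Sigma$, so \eqref{eqn.homotopy} gives
\[ \varphi(z_\Sigma)=\varphi(u*\partial z_\Sigma)=\sum_F\varphi(u*z_{\Sigma|F}), \]
summed over the facets $F$ of $C$, with their boundary orientations.
The function $\varphi(u*{-})$ is a cocycle for the lattice $N\cap\R F$ of rank $m-1$, because $\varphi(u*\partial b)=\varphi(b)=0$ for every $m$-tuple $b$ in $N^+\cap \R F$.
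We conclude by induction on $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.cones}]
We may suppose that $C$ has dimension $m\ge 1$, and choose $h$ positive on $C\setminus\{0\}$.
Cones of lower dimension are handled by the familiar device of half-open cones; see, e.g., \cite{KV}.
Fix $q\in C^\circ$ lying on no rational hyperplane.
For an $m$-dimensional cone $\sigma$, put
\[ \sigma^q=\{x\mid x-\varepsilon q\in\sigma\text{ for all small }\varepsilon>0\}. \]
This is $\sigma$ with some facets removed, and $C^q=C^\circ$.
For any subdivision of $\sigma$, the set $\sigma^q$ is the disjoint union of the $\rho^q$ over the maximal cones $\rho$.

For unimodular $\sigma$, let $s'(\sigma)$ be the sum of $s(\tau)$ over the faces with $\tau^\circ\subseteq\sigma^q$.
Under a bisection of $\sigma$, each face is either unchanged or bisected.
So $\sigma^q=\sigma_1^q\sqcup\sigma_2^q$ and \eqref{eqn.bisection} give $s'(\sigma)=s'(\sigma_1)+s'(\sigma_2)$.
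Let $\varphi$ be the cocycle of Lemma~\ref{lem.extend}.
The sum \eqref{eqn.additive} is the sum of $s'$ over the maximal cones of $\Sigma$, which is $\varphi(z_\Sigma)$.
By Lemma~\ref{lem.stokes}, it is independent of $\Sigma$.
The last assertion follows by passing to a unimodular refinement.
\end{proof}

We return to $\cX=[P/T]$.

\begin{defi}
\label{def.conesymbol}
Let $V$ be a $T$-variety over $P$, let $\Lambda$ be a lattice of rank $\dim(P)-\dim(V)$, with dual lattice $N$, and let $\chi\colon\Lambda\to T_V^\vee$ be a surjection.
Choose a lift $\tilde\chi\colon \Lambda\to T^\vee$.
For a unimodular cone $\sigma=\langle v_1,\dots,v_j\rangle$, choose $u_1,\dots,u_j\in\Lambda$ dual to $v_1,\dots,v_j$, and put
\[
s_{V,\chi}(\sigma):=\big(V\times\Spec k[\Lambda\cap\sigma^\perp],\,(\chi(u_1),\dots,\chi(u_j))\big)\in\cBurn_n.
\]
Here $T$ acts on the second factor through $\tilde\chi$, and the characters are restricted to the generic stabilizer of the product.
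\end{defi}

This stabilizer has character group $T_V^\vee/\chi(\Lambda\cap\sigma^\perp)$, so the choice of the $u_i$ does not matter.
Neither does the lift: by \eqref{eqn.weights}, a change of lift is undone by multiplying the monomials by semi-invariants in $k(V)$.

For a bisection of $\sigma$, the dual vectors for $\sigma_1$, $\sigma_2$, $\sigma_{12}$ may be taken to be
\[ (u_1,u_2-u_1,\dots),\qquad (u_1-u_2,u_2,\dots),\qquad (u_2,\dots), \]
and $\Lambda\cap\sigma_{12}^\perp=(\Lambda\cap\sigma^\perp)\oplus\Z(u_1-u_2)$.
Compactifying the additional factor $\G_m$ to $\PP^1$ gives the projective bundle in \eqref{eqn.B}.
Thus, for $s_{V,\chi}$, the identity \eqref{eqn.bisection} is exactly \eqref{eqn.B}.
By Proposition~\ref{prop.cones}, $s_{V,\chi}(C)$ is defined for every cone $C$.

\section{Birational cobordism}
\label{sec.cobordism}

In this section, $\cJ\subseteq\cO_P$ is a nonzero invariant ideal sheaf whose blow-up $P'$ is smooth.
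The torus $G=T\times\G_m$ acts faithfully on
\[ B=\Spec_P\,\cO_P[t^{-1},\cJ t], \]
where $t$ is $T$-invariant of degree $1$; by \emph{degree} we mean the weight for the factor $\G_m$.

A point $x\in B$ has a limit $\lim_{\lambda\to0}\lambda x$ exactly when the functions of negative degree vanish at $x$.
So the points with no such limit form the open subset $\{t^{-1}\ne0\}=P\times\G_m$.
Likewise, the points with no limit as $\lambda\to\infty$ form the complement of the zero locus of $\cJ t$.
This is a $\G_m$-torsor over $P'$, since inverting $ft$, for a nonzero local section $f$ of $\cJ$, yields $\cO_P[\cJ/f][(ft)^{\pm1}]$.

Let $W\to B$ be an equivariant resolution.
It is an isomorphism over these two smooth open subsets, and by properness a point of $W$ has a limit if and only if its image does.
So the loci $W_-$ and $W_+$ of points of $W$ with no limit at $0$, respectively $\infty$, are dense open subsets, and are $T$-equivariant $\G_m$-torsors
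\begin{equation}
\label{eqn.ends}
W_-\to P,\qquad W_+\to P'.
\end{equation}

A subvariety $Y\subseteq W$ is \emph{fixed} if $\G_m$ acts trivially on it, and \emph{moving} otherwise.
We write $Y/\G_m$ for a $T$-variety over $P$ with function field $k(Y)^{\G_m}$.
For fixed $Y$ this is $Y$.
For moving $Y$ we may take the spectrum of the degree zero part of a chart of $Y$ that lies over a chart of $P$ and has a unit of nonzero degree.
By \eqref{eqn.weights}, the generic stabilizer of $Y/\G_m$ is $G_Y/(G_Y\cap\G_m)\subseteq T$.

\begin{defi}
\label{def.e}
Let $Y\subseteq W$ be a subvariety, with coordinates of weights $a_1,\dots,a_c$.
Put
\[
\Lambda_Y=\Big\{\mu\in\Z^c\ \Big|\ \sum\mu_ia_i\text{ is trivial on }G_Y\cap\G_m\Big\},
\qquad
\chi_Y(\mu)=\sum\mu_ia_i|_{G_Y}.
\]
Let $C_Y$ be the cone generated by the $c$ coordinate functions on $\Lambda_Y$.
With $s_Y:=s_{Y/\G_m,\chi_Y}$, we define
\[ e(Y):=s_Y(C_Y)\in\cBurn_n. \]
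\end{defi}

Informally, $C_Y$ describes the toric singularity transverse to $Y$ in a local quotient of $W$ by $\G_m$, and $e(Y)$ collects the symbols over $Y$ in a toric resolution.

Let us check that the definition makes sense.
The coordinates enter only through $\beta_Y(W)$.
By Lemma~\ref{lem.coordinates}(i), $\chi_Y$ maps onto the character group of $G_Y/(G_Y\cap\G_m)$.
If $Y$ is moving, then $\Lambda_Y$ has finite index in $\Z^c$, and $C_Y$ is the orthant $\R^c_{\ge0}$.
If $Y$ is fixed, let $w=(w_1,\dots,w_c)$ be the degrees of the coordinates.
Some $w_i$ is negative: otherwise, by Lemma~\ref{lem.coordinates}(i), the chart would have no function of negative degree, and would miss $W_-$.
Similarly, some $w_i$ is positive.
So $\Lambda_Y=\Z^c\cap w^\perp$ has rank $c-1$, and $C_Y$, the image of the orthant in $\R^c/\R w$, is strictly convex.
In both cases the rank of $\Lambda_Y$ is $\dim(P)-\dim(Y/\G_m)$, as required.

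\begin{lemm}
\label{lem.vanishing}
If $e(Y)\ne0$, then $Y$ is a component of $W^{G_Y}$.
In particular, $e(Y)=0$ for all but finitely many $Y$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem.coordinates}(iii), it suffices to show that $e(Y)=0$ when $a_1$ is trivial on $G_Y$.
Then $\Lambda_Y=\Z\oplus\Lambda'$ and $C_Y=\R_{\ge0}\times C'$.
Take the product of $\R_{\ge0}$ with a unimodular subdivision of $C'$.
Every cone in \eqref{eqn.additive} has the form $\R_{\ge0}\times\tau'$, and its symbol contains the character $\chi_Y(1,0)=0$.
\end{proof}

Let $Y$ be moving.
If $Y$ misses $W_-$, then its generic point has a limit at $0$.
The closure of this limit is a fixed subvariety, the \emph{source} of $Y$.
Concretely, on a chart of $W$ meeting a fixed subvariety $Z$, the source of $Y$ is $Z$ if and only if the coordinate ring $R$ of $Y$ has no elements of negative degree and $R_{>0}$ is the ideal of $Z$.
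If $Y$ misses $W_+$, its \emph{sink} is defined in the same way, with the limit at $\infty$.

\begin{lemm}
\label{lem.source}
Let $Z$ be a fixed subvariety, with coordinates $x_1,\dots,x_c$ of degrees $w_1,\dots,w_c$, and let $I_+=\{i\mid w_i>0\}$.
\begin{itemize}
\item[$\mathrm{(i)}$] For $\emptyset\ne I\subseteq I_+$, the subvariety $Z_I$ has source $Z$.
It is equivariantly birational over $P$ to $Z\times\A^I$, where $\A^I=\Spec k[x_i\mid i\in I]$.
\item[$\mathrm{(ii)}$] Every $Y$ with source $Z$ and $e(Y)\ne0$ is one of these.
\end{itemize}
\end{lemm}

\begin{proof}
Let $R$ be the coordinate ring of $Z_I$ on the chart.
By Lemma~\ref{lem.coordinates}(i), applied to $Z\subset Z_I$, it has no elements of negative degree, and the ideal of $Z$ lies in $R_{>0}$.
Since $Z$ is fixed, this ideal equals $R_{>0}$.
So $Z$ is the source, and $R_0$ has fraction field $k(Z)$.
In the positively graded $k(Z)$-algebra $R\otimes_{R_0}k(Z)$, the $x_i$ with $i\in I$ generate the irrelevant ideal modulo its square.
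Hence they generate the algebra, and they are algebraically independent for dimension reasons.
The morphism to $P$ is $\G_m$-invariant, so it factors through the limit map to $\Spec(R_0)$.
This proves (i).

For $Y$ as in (ii), Lemmas~\ref{lem.vanishing} and~\ref{lem.coordinates}(ii) give $Y=Z_I$ for some $I$, nonempty since $Y$ is moving.
For $i\in I$ the function $x_i$ vanishes on $Z$ but not on $Y$, so $w_i>0$.
\end{proof}

\begin{prop}
\label{prop.conservation}
For every fixed subvariety $Z$,
\[
\sum_{Y\ \mathrm{with\ source}\ Z}e(Y)\;=\;e(Z)\;=\sum_{Y\ \mathrm{with\ sink}\ Z}e(Y).
\]
\end{prop}

\begin{proof}
Inverting the $\G_m$-action exchanges sources and sinks and does not change $e$, so it suffices to prove the first equality.
We use the notation of Lemma~\ref{lem.source}.

Let $C_I\subset\R^c/\R w$ be the image of the face $\{\xi_i=0\text{ for }i\in I\}$ of the orthant.
Starting at a point of the orthant, move in the direction $-w$ as far as possible.
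We arrive at the only point of the orthant on this line with $\xi_i=0$ for some $i\in I_+$.
So the $C_I$ with $I\cap I_+\ne\emptyset$ form a fan with support $C_Z$.
The line meets the open orthant exactly when all the coordinates vanishing at the endpoint are indexed by $I_+$.
Therefore $C_I^\circ\subseteq C_Z^\circ$ exactly when $I\subseteq I_+$, and Proposition~\ref{prop.cones} gives
\[ e(Z)=\sum_{\emptyset\ne I\subseteq I_+}s_Z(C_I). \]

By Lemma~\ref{lem.source}, it remains to see that $s_Z(C_I)=e(Y)$ for $Y=Z_I$.
As $Y$ is birational to $Z\times\A^I$, the group $G_Y\cap\G_m$ has order $\gcd(w_i\mid i\in I)$.
So forgetting the entries indexed by $I$ gives an exact sequence
\[ 0\to\Lambda_Z\cap\Z^I\to\Lambda_Z\to\Lambda_Y\to0, \]
and we may take
\[ Y/\G_m=Z\times\Spec k[\Lambda_Z\cap\Z^I]. \]
The dual of $\Lambda_Y$ is thus a saturated sublattice of the dual of $\Lambda_Z$, and $C_Y$ is identified with $C_I$.
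Lift $\chi_Z$ by sending $\mu$ to the weight of the monomial $x^\mu$, a character of $G/\G_m=T$.
Composing with a splitting $\Lambda_Y\to\Lambda_Z$ gives a lift of $\chi_Y$, because the weights of the $x_i$ with $i\in I$ are trivial on $G_Y$.
For unimodular $\sigma\subseteq C_I$ we have
\[ \Lambda_Z\cap\sigma^\perp=(\Lambda_Z\cap\Z^I)\oplus(\Lambda_Y\cap\sigma^\perp). \]
With these lifts, Definition~\ref{def.conesymbol} therefore gives the same variety and the same characters for $s_Z(\sigma)$ and for $s_Y(\sigma)$.
Hence $s_Z(C_I)=s_Y(C_Y)=e(Y)$.
\end{proof}

\begin{exam}
\label{exa.smoothcenter}
Let $\cJ$ define a smooth center of codimension $j$.
Then $W=B$, the fixed locus is a copy of the center, and the degrees along a fixed subvariety are
\[ (-1,\underbrace{1,\dots,1}_{j},0,\dots,0). \]
Proposition~\ref{prop.conservation} equates one symbol with a sum over the nonempty subsets of $\{1,\dots,j\}$.
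This is the relation that is proved by a separate induction in \cite[Prop.\ 7.5(ii)]{KT}.
\end{exam}

\section{Birational invariance}
\label{sec.invariance}

We keep the standing assumptions on $k$.

\begin{theo}[{Kresch-Tschinkel \cite[Thm.\ 8.1]{KT}}]
\label{thm.main}
Birationally equivalent divisorial projective orbifolds $\cX$ and $\cX'$ of dimension $n$ have the same class in $\cBurn_n$.
\end{theo}

\begin{proof}
We first reduce to the setting of Section~\ref{sec.cobordism}.
Let $\cZ$ be a reduced stack with representable proper birational morphisms to $\cX$ and $\cX'$.
Its coarse moduli space is an integral proper algebraic space, so by Chow's lemma \cite[Thm.\ IV.3.1]{knutson} it receives a birational morphism from a projective variety $M$.
Replace $\cZ$ by the dominant component of its base change to $M$.
Now $\cZ\to\cX\times M$ is representable, proper, and quasi-finite, hence finite, and the same holds for $\cX'$.
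So an ample line bundle on $M$ pulls back to one that is relatively ample over both $\cX$ and $\cX'$.
Resolving the $T$-variety $\cZ\times_\cX P$, we obtain an orbifold with projective birational morphisms to $\cX$ and $\cX'$.
It is divisorial and projective by Lemma~\ref{lem.model}.
It suffices to compare this orbifold with each of $\cX$ and $\cX'$, so we may suppose that
\[ \cX=[P/T]\qquad\text{and}\qquad\cX'=[P'/T], \]
where $f\colon P'\to P$ is a model of $P$.

Choose a linearized relatively ample line bundle $L$ on $P'$ such that $\bigoplus_{j\ge0}f_*L^j$ is generated in degree $1$.
The sheaf $f_*L$ is torsion-free of rank $1$, and its double dual is invertible, since $P$ is smooth.
After twisting $L$ by the inverse of this double dual, $\cJ=f_*L$ is an invariant ideal sheaf and $f_*L^j=\cJ^j$.
So $P'$ is the blow-up of $\cJ$.

Let $W$ be the associated cobordism.
By \eqref{eqn.ends}, the subvarieties $Y$ that meet $W_+$ are moving, and correspond bijectively to the subvarieties $V=Y/\G_m$ of $P'$.
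For such $Y$ the group $G_Y\cap\G_m$ is trivial, and coordinates along $V$ pull back to coordinates along $Y$.
So $\Lambda_Y=\Z^c$, the cone $C_Y$ is unimodular, and $e(Y)=(V,\beta_V(P'))$.
The same applies to $W_-$ and $P$.
By \eqref{eqn.class},
\[
\sum_{Y\cap W_-\ne\emptyset}e(Y)=[\cX],\qquad
\sum_{Y\cap W_+\ne\emptyset}e(Y)=[\cX'].
\]
A moving subvariety either meets $W_-$ or has a source, and either meets $W_+$ or has a sink.
So Proposition~\ref{prop.conservation} gives
\[
[\cX]+\sum_{Z\ \text{fixed}}e(Z)\;=\sum_{Y\ \text{moving}}e(Y)\;=\;[\cX']+\sum_{Z\ \text{fixed}}e(Z).
\]
The sums are finite by Lemma~\ref{lem.vanishing}, and we conclude that $[\cX]=[\cX']$.
\end{proof}

\end{document}
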